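\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\spnewtheorem{observation}{Observation}{\bfseries}{\rmfamily}

\begin{document}
\title{Covering Points by Three Congruent Disks Centered at Input Points in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Discrete Three-Center in Subquadratic Time}
\institute{}
\maketitle

\begin{abstract}
We study the discrete three-center problem in the Euclidean plane: given $n$ points, choose three of them so that the largest distance from an input point to its nearest chosen point is as small as possible. We give an exact algorithm with expected running time $O(n^{11/6}\log^5 n)$. To our knowledge, it is the first subquadratic algorithm for the problem. The reduction to the discrete two-center problem takes about $n^{7/3}$ time.
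\end{abstract}

\section{Introduction}
The \emph{$k$-center problem} asks for $k$ congruent disks of smallest radius that together contain a given set of points. It is a basic model of clustering and facility location. In its \emph{discrete} version, the centers must be input points. More generally, they must come from a given finite set of \emph{candidates}. This models facilities that can be built only at certain sites, and clusters that must be represented by their own members.

For small $k$, the discrete version appears to be the harder one, because a disk cannot be moved until input points pin it down. The continuous two-center problem in the plane was solved in near-linear time by Sharir~\cite{Sharir97}. After further work~\cite{Eppstein97}, an optimal $O(n\log n)$-time algorithm is known~\cite{Cho24}. No near-linear algorithm is known for the discrete two-center problem. Lower bounds for the continuous version with larger $k$ are given in~\cite{Blank26}.

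This paper is about the discrete problem for $k=3$. The question is whether it can be solved without examining all pairs of centers, that is, in subquadratic time.

\paragraph{Previous works.}
Agarwal, Sharir and Welzl~\cite{ASW98} solved the discrete two-center problem in $O(n^{4/3}\log^5 n)$ time, and Wang~\cite{Wang23} reduced the logarithmic factor. For three centers, the natural approach tries every point as one center and solves a two-center instance for the points that it leaves uncovered. This costs $n^{7/3}$ up to logarithmic factors, and we know of no better bound. For general $k$ the problem can be solved in $n^{O(\sqrt{k})}$ time~\cite{AP02}, which is essentially optimal under the Exponential Time Hypothesis~\cite{CS22}. Faster algorithms exist for points in convex position~\cite{TW25}.

Chan, He and Yu~\cite{CHY23} studied the discrete problem for small $k$ systematically. They broke the quadratic barrier for $k=3$ in the \emph{rectilinear} metric, with a running time of $n^{3/2}$ up to logarithmic factors. Their algorithm depends on the sides of the squares being axis-parallel. For the Euclidean metric, they proved a conditional near-quadratic lower bound in dimension $13$, already for $k=2$.

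\paragraph{Our results.}
We show that the planar Euclidean discrete three-center problem can be solved in $O(n^{11/6}\log^5 n)$ expected time. The output is always correct, and no general position assumption is needed. The result holds for an arbitrary set of candidates. In particular, we can decide in subquadratic time whether three out of $n$ given unit disks cover $n$ given points. We can also decide in subquadratic time whether a unit disk graph, given by its points, has a dominating set of size three.

\paragraph{Sketch of our algorithm.}
Our starting point is the algorithm of Choi, Jeong and Ahn~\cite{CJA21} for covering a convex polygon by two disks. They describe a cover by the places where it cuts the boundary. They then compute two functions $f$ and $g$ that tell how far one disk can reach from a cut in each direction. A cover exists when the two reaches meet. Since $f$ and $g$ are monotone, only a thin staircase in the grid of all pairs of cuts needs to be searched. We apply this idea to orderings of a point set, with reaches measured by candidate disks.

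The main task is to decide whether a given radius suffices. If the three centers are close together, we order the points around a common point of the disks. Two of the disks are then given by $f$ and $g$, and the third must cover at most two intervals. We find long intervals through a sparse set of anchors, and short ones in the staircase.

If the centers are spread out, two of the circles have a corner far from the third disk. Near this corner, covering is a relation between only two centers. We decompose this relation into a few complete bipartite graphs and a subquadratic list of remaining pairs. Away from the corner, a line of almost known direction separates the points served by the two centers. Within one bipartite graph, it is therefore enough to compare a left reach and a right reach for each choice of the third center. One data structure, of size $O(n^{3/2})$, evaluates these reaches and also tests the listed pairs.

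Several other ingredients have earlier sources. Guessing a common point of the disks and sorting around it comes from two-center algorithms~\cite{Sharir97,Eppstein97}. The region of centers that cover everything missed by one disk, and the fact that two such regions cross only a few times, are central in~\cite{ASW98}. Our envelopes are stored in the manner of Overmars and van Leeuwen~\cite{OvL81}; see~\cite{HS91} for intersections of disks. The sampling argument is the standard one for $\varepsilon$-nets~\cite{Clarkson87,HW87}. Treating large bipartite graphs and leftover pairs separately is familiar from geometric triangle detection~\cite{Chan23}.

\section{Preliminaries}
Let $S$ be the set of points to be covered and let $Q$ be the set of candidates. Both are nonempty, and $n=|S|+|Q|$. The discrete three-center problem is the case $Q=S$. We want to compute
\[
r^*=\min_{p_1,p_2,p_3\in Q}\ \max_{s\in S}\ \min_{i}\,|sp_i|
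\]
and a triple that attains it. A center may be repeated. We work in the real RAM model with square roots.

To decide whether $r\ge r^*$ for a given $r>0$, we scale the input so that $r=1$. Let $D(p)$ be the closed unit disk centered at $p$. We say that $p$ \emph{covers} a set $X$ if $X\subseteq D(p)$, and that $X$ is \emph{coverable} if some candidate covers it. Let
\[
I(X)=\bigcap_{s\in X}D(s),
\]
with $I(\emptyset)=\mathbb{R}^2$. Then $p$ covers $X$ if and only if $p\in I(X)$.

For a triple $(p_1,p_2,p_3)$ of candidates, we write $D_i=D(p_i)$. The triple is a \emph{solution} if $S\subseteq D_1\cup D_2\cup D_3$. A solution is \emph{close} if its centers have pairwise distances at most $1$, and \emph{spread} otherwise.

We use arrangements of $b$ curves, each of which is a circle, or a semicircle extended by two vertical rays. Such an arrangement has $O(b^2)$ \emph{faces}, where we count faces of dimensions $0$, $1$ and $2$. It can be built in $O(b^2\log b)$ time, together with a structure that locates a point in $O(\log b)$ time~\cite{SA95,ST86}.

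Choose points of $S$ greedily, each at distance more than $2$ from those chosen before. If we find four, there is no solution. Otherwise, every point of $S$ is within distance $2$ of a chosen point. A fine grid of constant size around each chosen point gives the following.

\begin{observation}\label{obs:grid}
In $O(n)$ time we can either conclude that there is no solution, or find a set $G$ of $O(1)$ points with the following property. Every point of the plane within distance $2$ of $S$ is within distance $0.02$ of a point of $G$.
\end{observation}

For a point $s=(s_x,s_y)$ and $|x-s_x|\le1$, let
\[
u_s(x)=s_y+\sqrt{1-(x-s_x)^2},\qquad l_s(x)=s_y-\sqrt{1-(x-s_x)^2}.
\]
These functions describe the upper and lower halves of $\partial D(s)$. The derivative of $u_s$ is a strictly decreasing function of $x-s_x$, which gives the next observation.

\begin{observation}\label{obs:arcs}
If $s_x\le s'_x$, then $u_s-u_{s'}$ is nonincreasing and $l_s-l_{s'}$ is nondecreasing on the common domain. Both are strictly monotone if $s_x<s'_x$.
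\end{observation}

\section{Decision Algorithm for Close Centers}\label{sec:close}
In this section we give a procedure that finds a solution whenever a close solution exists. For a point $o\in G$, let $s_1,\ldots,s_m$ be the points of $S$ in counterclockwise order around $o$. Ties are broken arbitrarily, and a point equal to $o$ is placed anywhere. We extend the indices to all integers by $s_{i+m}=s_i$. The \emph{interval} $[i,j]$ is the set $\{s_i,\ldots,s_j\}$, and it is empty if $j<i$.

\subsection{Characterizations}
Even when three disks have a common point, one of them may appear twice on the boundary of their union. So we need four intervals rather than three.

\begin{lemma}\label{lem:four}
Suppose that a close solution exists. Then for some $o\in G$, there are a solution $(p_1,p_2,p_3)$ and a partition of $S$ into intervals $J_1,J_2,J_3,J_4$, in this cyclic order, such that
\[
J_1\subseteq D_1,\qquad J_3\subseteq D_3,\qquad J_2\cup J_4\subseteq D_2 .
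\]
The interval $J_2$ is nonempty, and the others may be empty.
\end{lemma}
\begin{proof}
Take a close solution. By Jung's theorem, some point is within distance $1/\sqrt3$ of its three centers. This point is within distance $2$ of $S$. By Observation~\ref{obs:grid}, some $o\in G$ lies in the interior of all three disks.

Discard repeated disks. Let $\rho_i(\theta)$ be the distance from $o$ to $\partial D_i$ in direction $\theta$. Two distinct circles meet at most twice, so $\rho_i-\rho_j$ has at most two zeros for $i\ne j$. Partition the circle of directions into maximal arcs according to which $\rho_i$ is largest, and give each endpoint to one adjacent arc. Every point of $S$ lies in the disk that labels its direction.

In the cyclic sequence of labels, neighbors are distinct. No two labels alternate as $i,j,i,j$, since this would give four zeros. If no label is repeated, there are at most three arcs. If a label is repeated, its occurrences cut the sequence into nonempty parts, and no two parts have a label in common. Thus there are exactly two parts, each consisting of one label. After renaming, the sequence is $1,2,3,2$. In both cases we obtain the four intervals.

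If $J_2$ is empty and $J_4$ is not, exchange $J_2$ with $J_4$, $J_1$ with $J_3$, and $p_1$ with $p_3$. If both are empty, we may assume that $J_1\neq\emptyset$. We then let $p_2=p_1$ and move the points of $J_1$ to $J_2$.
\qed
\end{proof}

If some point of $S$ is not coverable, there is no solution. If $S$ is coverable, we are done. The tables of Lemma~\ref{lem:reach} detect both cases, so we exclude them. Let $f(i)$ be the largest $j$ such that $[i,j]$ is coverable, and let $g(i)$ be the smallest $j$ such that $[j,i]$ is coverable. A subset of a coverable set is coverable, which yields the following.

\begin{observation}\label{obs:monotone}
The functions $f$ and $g$ are nondecreasing. Moreover, $f(i+m)=f(i)+m$ and $g(i+m)=g(i)+m$.
\end{observation}

For a nonempty interval $J=[i,j]$ with fewer than $m$ points, we define its \emph{remainder} as
\[
R(J)=[\,f(j+1)+1,\ g(i+m-1)-1\,].
\]
It consists of the points that are left when one disk reaches as far as possible from each end of $J$.

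\begin{lemma}\label{lem:remainder}
If a candidate covers $J\cup R(J)$, then it belongs to a solution. Conversely, for the intervals of Lemma~\ref{lem:four}, $J_2\subseteq J$ implies $R(J)\subseteq J_4$. If $J_4\ne\emptyset$, then $J_4\subseteq J$ implies $R(J)\subseteq J_2$.
\end{lemma}
\begin{proof}
The intervals $[j+1,f(j+1)]$ and $[g(i+m-1),i+m-1]$ are coverable. Together with $J$ and $R(J)$ they contain all of $S$. This proves the first claim.

Suppose that $J_2\subseteq J$. The complement $C=[j+1,i+m-1]$ of $J$ is a subinterval of the concatenation of $J_3$, $J_4$ and $J_1$. Thus $C\cap J_3$ is a coverable prefix of $C$, and it lies in $[j+1,f(j+1)]$. Likewise, $C\cap J_1$ is a coverable suffix, and it lies in $[g(i+m-1),i+m-1]$. Hence $R(J)\subseteq J_4$. The last claim is symmetric.
\qed
\end{proof}

\subsection{Data structures and decision algorithm}
Let $b=\lceil n^{1/4}\rceil$. We cut $s_1,\ldots,s_m$ into \emph{blocks} of $b$ consecutive points, the last of which may be smaller. The first point of each block is an \emph{anchor}. An interval that contains no anchor lies within one block. An \emph{anchored interval} of a candidate $p$ is a maximal interval that is covered by $p$ and contains an anchor. Each candidate has $O(n/b)$ anchored intervals.

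\begin{lemma}\label{lem:reach}
In $O(n^{7/4}\log n)$ time we can compute all anchored intervals and the functions $f$ and $g$, with a candidate realizing each value. Afterwards, we can test in $O(1)$ time whether a given candidate covers a given interval.
\end{lemma}
\begin{proof}
For each block, build the arrangement of the unit circles centered at its points, and locate every candidate in it. This takes $O(nb\log n+(n^2/b)\log n)$ time in total.

Candidates in the same face cover the same points of the block. For every face that contains a candidate, store the number of uncovered points in each prefix of the block. This takes $O(nb^2)$ time in total. For each candidate, also store the prefix sums of its numbers of uncovered points over the blocks. These tables give the number of points of any interval missed by a given candidate in $O(1)$ time. We then find each anchored interval by two binary searches from an anchor.

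Collect all anchored intervals. For every face that contains a candidate, also collect the maximal intervals within its block that this candidate covers. We obtain $O(n^2/b+nb^2)$ coverable intervals, and every nonempty coverable interval is contained in one of them. Repeat these intervals with period $m$. Then $f(i)$ is the largest right end of an interval whose left end is at most $i$. One scan computes $f$, and a symmetric scan computes $g$.
\qed
\end{proof}

\begin{theorem}\label{thm:close}
There is an $O(n^{7/4}\log n)$-time procedure that returns either a solution or nothing, and that returns a solution whenever a close solution exists.
\end{theorem}
\begin{proof}
For every $o\in G$, we apply Lemma~\ref{lem:reach}. We then test certain pairs $(p,J)$ for whether the candidate $p$ covers $J\cup R(J)$. Each test takes $O(1)$ time, and a successful test gives a solution by Lemma~\ref{lem:remainder}. We show that some test succeeds for the point $o$ of Lemma~\ref{lem:four}.

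First, we test every candidate with each of its anchored intervals. These are $O(n^2/b)$ tests. If $J_2$ or $J_4$ contains an anchor, it lies in an anchored interval $J$ of $p_2$. The test $(p_2,J)$ then succeeds by Lemma~\ref{lem:remainder}.

Second, we consider the $O(nb)$ nonempty intervals $J=[i,j]\ne S$ that lie within a block. We assign $J$ to the pair $(B,B')$, where $B$ is the block of $s_j$ and $B'$ is the block of $s_{f(j+1)+1}$. As $j$ runs from $1$ to $m$, both points move monotonically and at most once around the cyclic order, by Observation~\ref{obs:monotone}. So only $O(n/b)$ pairs $(B,B')$ occur.

For each such pair, we group the candidates by their faces in the two arrangements of $B$ and $B'$. This takes $O(n\log n)$ time. There are $O(b^2)$ groups, since the group of a candidate is determined by its face in an arrangement of at most $2b$ circles. We test one candidate from each group with every interval assigned to $(B,B')$. The second step takes $O((n^2/b)\log n+nb^3)$ time in total.

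Suppose that neither $J_2$ nor $J_4$ contains an anchor, and let $(B,B')$ be the pair of $J_2$. Then $J_2\subseteq B$. The remainder $R(J_2)\subseteq J_4$ is either empty or lies within a block, which must be $B'$. The candidate chosen from the group of $p_2$ covers the same points of $B\cup B'$ as $p_2$. Hence its test with $J_2$ succeeds.
\qed
\end{proof}

\section{Decision Algorithm for Spread Centers}\label{sec:spread}
We now give a procedure that finds a solution whenever a spread solution exists. We first show that, after a constant number of guesses, the points split into a small zone that two of the disks cover and an ordered set with a single cut.

\subsection{Characterizations}
Let $p_1$ and $p_3$ be two points with midpoint $\mu$, and let
\[
a=|p_1p_3|/2,\qquad h=\sqrt{\max\{0,1-a^2\}}.
\]
The \emph{corners} of $(p_1,p_3)$ are the two points of their bisector at distance $h$ from $\mu$. They are the intersection points of the two circles if $0<a\le1$, and both equal $\mu$ if $a\geq 1$. If $p_1=p_3$, we take the vertical line through $\mu$ as the bisector.

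\begin{lemma}\label{lem:corner}
Let $(p_1,p_2,p_3)$ be a spread solution, labeled so that $p_1$ and $p_3$ are a closest pair among the three centers. Then $(p_1,p_3)$ has a corner $v$ with $|vp_2|>1.2$.
\end{lemma}
\begin{proof}
Choose the corner $v$ with $\langle v-\mu,\,p_2-\mu\rangle\le0$. Then $|vp_2|^2\ge|\mu p_2|^2+h^2$. By the formula for the length of a median, and since $h^2\ge1-a^2$,
\[
|vp_2|^2\ \ge\ 1+\frac{|p_1p_2|^2+|p_3p_2|^2-|p_1p_3|^2}{2}
\ \ge\ 1+\frac{\max\{|p_1p_2|,|p_3p_2|\}^2}{2}.
\]
The maximum is the largest distance between two centers, so it exceeds $1$. Hence $|vp_2|^2>3/2$.
\qed
\end{proof}

Let $\varepsilon=0.01$. Fix a set $E$ of $O(1)$ unit vectors such that every direction makes an angle of at most $\arctan\varepsilon$ with one of them. The next lemma says that a line through one corner, perpendicular to such a vector, can replace the bisector everywhere except near the other corner.

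\begin{lemma}\label{lem:line}
Let $v$ and $\bar v$ be the corners of $(p_1,p_3)$, where $p_1\neq p_3$. Let $e$ make an angle of at most $\arctan\varepsilon$ with $p_3-p_1$. If $s\in D_3\setminus D_1$ and $\langle s,e\rangle\le\langle\bar v,e\rangle$, then $|sv|\le0.04$. The same conclusion holds if $s\in D_1\setminus D_3$ and $\langle s,e\rangle\ge\langle\bar v,e\rangle$.
\end{lemma}
\begin{proof}
By symmetry, we prove only the first claim. Choose coordinates with $p_1=(-a,0)$, $p_3=(a,0)$, $v=(0,h)$ and $\bar v=(0,-h)$, and let $s=(x,y)$. Since $s$ is closer to $p_3$ than to $p_1$, we have $x>0$. The condition on $e$ then gives
\[
0<x\le\varepsilon|y+h|\le2\varepsilon .
\]
In particular, $y+h\ne0$.

Suppose that $a\le1$, so that $a^2+h^2=1$. From $(x-a)^2+y^2\le1<(x+a)^2+y^2$ we get
\[
-2ax-x^2<y^2-h^2\le2ax-x^2 .
\]
Thus $|y-h|\,|y+h|\le3x\le3\varepsilon|y+h|$, and so $|y-h|\le3\varepsilon$.

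Suppose that $a>1$, so that $h=0$. Then
\[
y^2\le1-(a-x)^2\le1-(1-x)^2\le2x\le2\varepsilon|y|,
\]
and so $|y-h|\le2\varepsilon$. In both cases $|sv|\le\sqrt{13}\,\varepsilon<0.04$.
\qed
\end{proof}

A \emph{guess} consists of a vector $e\in E$, a \emph{zone} $Z\subseteq S$, and a set $Q_Z\subseteq Q$. The pair $(Z,Q_Z)$ is of one of two types.
\begin{itemize}
\item[(\texttt{T1})] $Z=\emptyset$ and $Q_Z=Q$.
\item[(\texttt{T2})] For some $z\in G$, the zone is $Z=\{s\in S: |sz|\le0.1\}$, and
\[
Q_Z=\{p\in Q:\ |p_x-z_x|\le0.8,\ \ p_y\ge z_y+0.1\}.
\]
Here the coordinates refer to one of the four systems obtained by rotating the standard one by a multiple of $90^\circ$.
\end{itemize}
There are $O(1)$ guesses. For a guess, let $w_1,\ldots,w_m$ be the points of $W=S\setminus Z$ in nondecreasing order of $\langle w,e\rangle$, and write $W[i,j]=\{w_i,\ldots,w_j\}$. The \emph{cut} of a point $\bar v$ is the number of points $w\in W$ with $\langle w,e\rangle\le\langle\bar v,e\rangle$.

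\begin{lemma}\label{lem:guess}
Every spread solution can be labeled so that the following hold for some guess.
\begin{enumerate}
\item We have $p_1\in Q_Z$ and $Z\subseteq D_1\cup D_3$.
\item The cut $i$ of some corner of $(p_1,p_3)$ satisfies $W[1,i]\subseteq D_1\cup D_2$ and $W[i+1,m]\subseteq D_3\cup D_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the labeling and the corner $v$ of Lemma~\ref{lem:corner}, and let $\bar v$ be the other corner. Choose $e\in E$ as in Lemma~\ref{lem:line}, or arbitrarily if $p_1=p_3$. If no point of $S$ is within distance $0.04$ of $v$, take type \texttt{T1}. Then the first property is trivial.

Otherwise, take $z\in G$ with $|zv|\le0.02$, and the zone $Z$ of type \texttt{T2} around $z$. It contains every point of $S$ within distance $0.04$ of $v$. All its points are within distance $0.12$ of $v$. So $Z$ is disjoint from $D_2$, and $Z\subseteq D_1\cup D_3$.

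Some point within distance $0.04$ of $v$ lies in $D_1\cup D_3$, and $|p_1v|=|p_3v|=\max\{1,a\}$. Hence $1\le|p_1v|\le1.04$. In one of the four coordinate systems, the vector $p_1-v$ has $x$-coordinate at most $0.74$ in absolute value and $y$-coordinate at least $0.7$. For this system, $p_1\in Q_Z$.

For either type, no point of $W$ is within distance $0.04$ of $v$. Let $i$ be the cut of $\bar v$. A point of $W[1,i]$ outside $D_1\cup D_2$ would lie in $D_3\setminus D_1$. This is impossible if $p_1=p_3$, and it contradicts Lemma~\ref{lem:line} otherwise. The same argument applies to $W[i+1,m]$.
\qed
\end{proof}

\subsection{Data structures}
We need to decide whether a set $A\subseteq Q$ contains a candidate that covers a set such as $W[1,i]\setminus D(p)$. This set can have linear size, and there are too many such sets to list them. We represent them all with shared storage, and we count the candidates that cover them.

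Let $\xi_1<\xi_2<\cdots$ be the distinct $x$-coordinates of the points of $A$. \emph{Column} $t$ consists of the points of $A$ with $x$-coordinate $\xi_t$. For $s\in S$, let $N_s(t)$ be the number of points $q$ in columns $1,\ldots,t$ with $|q_x-s_x|\le1$ and $q_y\le u_s(q_x)$. We set $N_s(0)=0$. Define $N'_s(t)$ in the same way, with the condition $q_y<l_s(q_x)$ in place of $q_y\le u_s(q_x)$.

\begin{lemma}\label{lem:single}
After $O(n^{3/2}\log n)$-time preprocessing, we can compute $N_s(t)$ and $N'_s(t)$ for any $s\in S$ and any $t$ in $O(\log^2n)$ time.
\end{lemma}
\begin{proof}
We describe the structure for $N_s$. The one for $N'_s$ is analogous. For a fixed $q$, the points $s$ for which $q$ is counted form a region bounded by a semicircle and two vertical rays.

Sort $A$ by $x$-coordinate, and cut it into $O(\sqrt n)$ consecutive groups of size at most $\sqrt n$. Build a balanced binary tree on each group. For each node, build the arrangement of the regions of its points. By traversing the arrangement, record for each face the number of regions that contain it. The squares of the node sizes sum to $O(n^{3/2})$, so this takes $O(n^{3/2}\log n)$ time.

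Next, locate every $s\in S$ in the arrangement at the root of every group, and store the prefix sums of the counts. This also takes $O(n^{3/2}\log n)$ time. Columns $1,\ldots,t$ consist of a prefix of the groups and $O(\log n)$ nodes of one tree. A query therefore needs one table entry and $O(\log n)$ point locations.
\qed
\end{proof}

\begin{lemma}\label{lem:count}
Let $Y=\{y_1,\ldots,y_k\}\subseteq S$ be sorted by $x$-coordinate, and let $A\subseteq Q$. After $O(n^{3/2}\log^2n)$-time preprocessing, we can answer the following query in $O(\log^3n)$ time. Given $p,p'\in Q$ and $0\le i<j\le k+1$, let
\[
X=\bigl(\{y_1,\ldots,y_i\}\setminus D(p)\bigr)\cup\bigl(\{y_j,\ldots,y_k\}\setminus D(p')\bigr).
\]
The query returns $|A\cap I(X)|$, or decides whether a given point of $A$ lies in $I(X)$.
\end{lemma}
\begin{proof}
\emph{Records.} Build a balanced binary tree on $Y$, and let $Y_\nu$ be the set of points below a node $\nu$. We represent every set $Y_\nu\setminus D(p)$, for $p\in Q$, by a \emph{record}. There are $O(\sqrt n)$ nodes with $|Y_\nu|>\sqrt n$, and each of them has one record for every $p$. For any other node, we build the arrangement of the unit circles centered at the points of $Y_\nu$. Candidates in the same face give the same set and share one record. In total there are $O(n^{3/2})$ records.

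Each record keeps one candidate $p$ that defines it, and pointers to the records of $p$ at the two children of $\nu$. We create the records from the root down, with at most two point locations for each. This takes $O(n^{3/2}\log n)$ time. A record at a leaf represents a single point or the empty set. Any other record represents a union $X=X_1\cup X_2$, where $s_x\le s'_x$ for all $s\in X_1$ and $s'\in X_2$. If one part is empty, the record refers to the other part.

\emph{Envelopes.} For a nonempty set $X$, let $T_X$ be the interval of columns $t$ with $|\xi_t-s_x|\le1$ for all $s\in X$. For $t\in T_X$, let
\[
U_X(t)=\min_{s\in X}u_s(\xi_t),\qquad L_X(t)=\max_{s\in X}l_s(\xi_t).
\]
A point $q$ in column $t$ lies in $I(X)$ if and only if $t\in T_X$ and $L_X(t)\le q_y\le U_X(t)$. Every record stores $T_X=T_{X_1}\cap T_{X_2}$. If this interval is empty, then $A\cap I(X)=\emptyset$ and we store nothing else.

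Otherwise, let $T_X^+$ be $T_X$ together with the integer that precedes it. By Observation~\ref{obs:arcs}, the function
\[
U_{X_1}(t)-U_{X_2}(t)=\min_{s\in X_1}\max_{s'\in X_2}\bigl(u_s(\xi_t)-u_{s'}(\xi_t)\bigr)
\]
is nonincreasing on $T_X$. So there is a $\tau\in T_X^+$ such that $U_X=U_{X_2}$ on the columns $t\le\tau$ and $U_X=U_{X_1}$ on the columns $t>\tau$. The record stores $\tau$. We can then evaluate $U_X(t)$ in $O(\log n)$ time by following one path of records. We process the records from the leaves up, and find each $\tau$ by binary search in $O(\log^2n)$ time.

\emph{Counts.} We define a function $N_X$ on $T_X^+$. For a single point $s$, it is $N_s$. For $X=X_1\cup X_2$, it is
\[
N_X(t)=\begin{cases}N_{X_2}(t)&\text{if }t\le\tau,\\
N_{X_1}(t)+\delta&\text{if }t>\tau,\end{cases}
\qquad\text{where }\delta=N_{X_2}(\tau)-N_{X_1}(\tau).
\]
By induction, for every $t\in T_X$, the difference $N_X(t)-N_X(t-1)$ is the number of points $q$ in column $t$ with $q_y\le U_X(t)$. The choice of $\delta$ makes this true also at $t=\tau+1$.

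The record stores $\delta$. To evaluate $N_X(t)$, we follow one path, add up the offsets, and apply Lemma~\ref{lem:single} once. This takes $O(\log^2n)$ time, so $\delta$ is computed within the same bound. We treat $L_X$ in the same way, and obtain a function $N'_X$ whose differences count the points with $q_y<L_X(t)$. Each record thus costs $O(\log^2n)$ time, which gives the preprocessing bound.

\emph{Queries.} The query set $X$ is the union of $O(\log n)$ sets that have records and that appear in order of $x$-coordinate. We reach these records by descending from the root records of $p$ and $p'$. We join them by $O(\log n)$ temporary records, built as above. All paths still have length $O(\log n)$, so this takes $O(\log^3n)$ time.

If $X$ is empty, then $A\subseteq I(X)$. Otherwise, membership is decided by evaluating $U_X$ and $L_X$. For counting, observe that $U_X-L_X$ is a concave function of $\xi_t$. We find its maximum over $T_X$ by binary search. Two more binary searches give the interval $[t_1,t_2]$ of columns on which it is nonnegative. The answer is $0$ if this interval is empty, and otherwise it is
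\[
\bigl(N_X(t_2)-N_X(t_1-1)\bigr)-\bigl(N'_X(t_2)-N'_X(t_1-1)\bigr).
\]
These steps take $O(\log^2n)$ time.
\qed
\end{proof}

\subsection{Preprocessing phase}
Fix a guess. A pair $(p,q)\in Q_Z\times Q$ is \emph{good} if $Z\subseteq D(p)\cup D(q)$. There may be quadratically many good pairs. We show that all but a subquadratic number of them lie in a few complete bipartite graphs of good pairs.

For type \texttt{T1}, every pair is good. Consider type \texttt{T2}, and use its coordinate system. For $q\in Q$ and $|x-z_x|\le0.8$, let
\[
\varphi_q(x)=\min_{s\in Z\setminus D(q)}u_s(x),
\]
where the minimum of the empty set is $+\infty$. For $s\in Z$ we have $|x-s_x|\le0.9$. So $u_s(x)$ is defined and exceeds $s_y+0.4$, which puts it above every point of $Z$. Also, every $p\in Q_Z$ has $p_y\ge s_y$. Therefore
\begin{equation}\label{eq:good}
(p,q)\text{ is good if and only if }p_y\le\varphi_q(p_x).
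\end{equation}
The next lemma is a variant of the crossing bound of~\cite{ASW98}. Its statement allows two functions to agree on whole intervals.

\begin{lemma}\label{lem:alternate}
For $q,q'\in Q$, there are no $x_1<x_2<x_3<x_4$ such that $\varphi_q<\varphi_{q'}$ at $x_1$ and $x_3$, while $\varphi_q>\varphi_{q'}$ at $x_2$ and $x_4$.
\end{lemma}
\begin{proof}
Suppose that such values exist. Let $X=Z\setminus(D(q)\cap D(q'))$, and let $\sigma_i$ be a point $s\in X$ that minimizes $u_s(x_i)$. For odd $i$, we have $u_{\sigma_i}(x_i)<\varphi_{q'}(x_i)$, and so $\sigma_i\in D(q')\setminus D(q)$. For even $i$, we similarly have $\sigma_i\in D(q)\setminus D(q')$. Thus the bisector of $q$ and $q'$ strictly separates $\{\sigma_1,\sigma_3\}$ from $\{\sigma_2,\sigma_4\}$.

The point $c_i=(x_i,u_{\sigma_i}(x_i))$ is higher than every point of $Z$, and it lies on or below the graph of $u_s$ for every $s\in X$. Hence $D(c_i)$ contains $X$ and has $\sigma_i$ on its open lower semicircle. It follows that $\sigma_i$ is a vertex of the lower convex hull of $X$.

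The vertices $\sigma_i$ and $\sigma_{i+1}$ are distinct, so their $x$-coordinates differ. If $\sigma_i$ were to the left of $\sigma_{i+1}$, Observation~\ref{obs:arcs} would give $u_{\sigma_i}(x_{i+1})<u_{\sigma_{i+1}}(x_{i+1})$, contrary to the choice of $\sigma_{i+1}$. So $\sigma_1,\sigma_2,\sigma_3,\sigma_4$ appear from right to left along the lower hull. The segments $\sigma_1\sigma_3$ and $\sigma_2\sigma_4$ then cross. This is a contradiction, since a line separates them.
\qed
\end{proof}

For a nonempty set $A\subseteq Q_Z$, let $B_A$ be the set of $q\in Q$ that form a good pair with every point of $A$. Let $C_A$ be the set of $q\in Q$ that form a good pair with some but not all points of $A$.

\begin{lemma}\label{lem:classes}
Let $\lambda=\lceil n^{1/6}\rceil$. In $O(\lambda^2n^{3/2}\log^2n)$ time we can compute a random partition of $Q_Z$ into $O(\lambda^2)$ classes, together with $B_A$ and $C_A$ for each class $A$. The expected value of $\sum_A|A|\,|C_A|$ is $O((n^2/\lambda)\log n)$.
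\end{lemma}
\begin{proof}
For type \texttt{T1}, a single class suffices. So consider type \texttt{T2}, and let $\xi_1<\xi_2<\cdots$ define the columns of $Q_Z$.

\emph{Orders.} For each column $t$, let $\prec_t$ be the order of $Q$ by the values $\varphi_q(\xi_t)$. Ties are broken by $\prec_{t-1}$, and by a fixed order when $t=1$. Two candidates exchange their relative order only at a column where a strict inequality forces it. By Lemma~\ref{lem:alternate}, each pair is exchanged at most three times. We add a first and a last sentinel, with values $-\infty$ and $+\infty$. These orders on all of $Q$ are used only in the analysis.

\emph{Classes.} Draw $\lambda$ candidates from $Q$ uniformly and independently. Let $M$ consist of these candidates and the two sentinels. A \emph{run} is a pair $q,q'\in M$ with a maximal interval of columns on which two conditions hold:
\begin{itemize}
\item $q$ immediately precedes $q'$ among the members of $M$, and
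\item neither $q$ nor $q'$ changes its order relative to any member of $M$.
\end{itemize}
A run ends before the last column only when one of its two members is exchanged with a member of $M$. One exchange ends at most four runs. So there are $O(\lambda^2)$ runs.

A point $p\in Q_Z$ in column $t$ determines a unique pair $q\prec_t q'$, consecutive in $M$, with $\varphi_q(\xi_t)<p_y\le\varphi_{q'}(\xi_t)$. We assign $p$ to the run of this pair that contains column $t$. The nonempty sets obtained in this way are the classes.

\emph{Running time.} For a sampled $q$, the function $\varphi_q$ is a lower envelope of arcs that pairwise cross at most once. We compute it and evaluate it at all columns in $O(n\log n)$ time. The restriction of $\prec_t$ to $M$ depends only on these values. Hence the runs and classes can be found in $O(\lambda n\log n+\lambda^2n)$ time.

For each class $A$, we apply Lemma~\ref{lem:count} to $Z$ and $A$, and compute $|A\cap I(Z\setminus D(q))|$ for every $q\in Q$. This gives $B_A$ and $C_A$ in $O(n^{3/2}\log^2n)$ time per class.

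\emph{Size of $C_A$.} Consider the following subsets of $Q$, which do not depend on the sample.
\begin{itemize}
\item[(a)] For a column $t$ and two candidates or sentinels, the candidates strictly between them in $\prec_t$.
\item[(b)] For a candidate $q$ and an interval of columns, the candidates whose order relative to $q$ changes within that interval.
\end{itemize}
There are $O(n^3)$ such sets. The sample misses a fixed set of size at least $5(n/\lambda)\ln n$ with probability at most $n^{-5}$. So with probability $1-O(n^{-2})$, every one of these sets that the sample misses is smaller than this bound. Assume that this event occurs.

Let $A$ be the class of a run with members $q,q'$ and columns $[t_1,t_2]$, and let $c\in Q$. If $c$ equals or precedes $q$ at all these columns, then by~\eqref{eq:good} it forms no good pair with a point of $A$. If $c$ equals or follows $q'$ at all these columns, then it forms a good pair with every point of $A$. Thus every $c\in C_A$ either lies strictly between $q$ and $q'$ at column $t_1$, or changes its order relative to $q$ or $q'$ within $[t_1,t_2]$.

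This places $C_A$ in the union of one set of kind (a) and at most two sets of kind (b). By the definition of a run, the sample misses all of them. Hence $|C_A|\le15(n/\lambda)\ln n$, and $\sum_A|A|\,|C_A|=O((n^2/\lambda)\log n)$. If the event fails, the sum is still at most $n^2$, which adds only $O(1)$ to the expectation.
\qed
\end{proof}

\subsection{Decision phase}
Every good pair lies in $A\times B_A$ or in $A\times C_A$ for some class $A$. We treat the two possibilities separately. From now on the $x$-axis has direction $e$, so that $W$ is sorted by $x$-coordinate.

\subsubsection{Comparing the reaches.}
Let $A$ be a class with $B_A\ne\emptyset$. For $q\in Q$, we define
\begin{align*}
f_A(q)&=\max\{\,i\in\{0,\ldots,m\}:\ A\cap I(W[1,i]\setminus D(q))\ne\emptyset\,\},\\
g_A(q)&=\min\{\,j\in\{1,\ldots,m+1\}:\ B_A\cap I(W[j,m]\setminus D(q))\ne\emptyset\,\}.
\end{align*}
These are the reaches from the left and from the right, once the points covered by $q$ are removed. Since every pair in $A\times B_A$ is good, the two centers that realize the reaches can be chosen independently.

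\begin{lemma}\label{lem:biclique}
In $O(n^{3/2}\log^2n)$ time we can decide whether some $q\in Q$ satisfies $f_A(q)\ge g_A(q)-1$, and find a solution if so. Such a $q$ exists if a solution has the properties of Lemma~\ref{lem:guess} and $(p_1,p_3)\in A\times B_A$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:count} to $W$ and $A$, and to $W$ and $B_A$. The condition in the definition of $f_A$ holds for $i=0$, and if it holds for $i$ then it holds for all smaller values. The condition for $g_A$ behaves symmetrically. So binary search gives $f_A(q)$ and $g_A(q)$ in $O(\log^4n)$ time for each $q$.

Suppose that $f_A(q)\ge g_A(q)-1$. With $O(n)$ membership queries, we find $p\in A$ and $p'\in B_A$ that realize the two reaches. Then $D(p)\cup D(q)\cup D(p')$ contains $W$. It also contains $Z$, because $(p,p')$ is good.

Conversely, take a solution as in the statement, and let $i$ be its cut from Lemma~\ref{lem:guess}. The centers $p_1$ and $p_3$ show that $f_A(p_2)\ge i$ and $g_A(p_2)\le i+1$.
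\qed
\end{proof}

\subsubsection{Testing the remaining pairs.}
Once both $p_1$ and $p_3$ are known, there are at most two possible cuts.

\begin{lemma}\label{lem:pairs}
We can process the pairs of $A\times C_A$ in time
\[
O(n^{3/2}\log^2n+|A|\,|C_A|\log^3n)
\]
and return either a solution or nothing. A solution is returned if some solution has the properties of Lemma~\ref{lem:guess} and $(p_1,p_3)\in A\times C_A$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:count} to $Z$ and $A$, and to $W$ and $Q$. For each $(p,p')\in A\times C_A$, one membership query tells whether the pair is good. If it is, we compute the cuts of its two corners by binary search. For each of these cuts $i$, we count the candidates in $I(X)$, where
\[
X=\bigl(W[1,i]\setminus D(p)\bigr)\cup\bigl(W[i+1,m]\setminus D(p')\bigr).
\]
If the count is positive, we find such a candidate with $O(n)$ membership queries and stop. This candidate covers every point of $W$ that $p$ and $p'$ miss, so the three form a solution. For a solution as in the statement, the pair $(p_1,p_3)$ is good and $p_2\in I(X)$ for one of the two cuts.
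\qed
\end{proof}

\begin{theorem}\label{thm:decision}
Given $S$, $Q$ and $r>0$, we can decide whether $r\ge r^*$ in $O(n^{11/6}\log^4n)$ expected time. If so, we also find three candidates whose disks of radius $r$ cover $S$.
\end{theorem}
\begin{proof}
We apply Observation~\ref{obs:grid} and run the procedure of Theorem~\ref{thm:close}. Then, for each of the $O(1)$ guesses, we compute the classes of Lemma~\ref{lem:classes}. We apply Lemma~\ref{lem:biclique} to every class with $B_A\neq\emptyset$, and Lemma~\ref{lem:pairs} to every class.

Every triple returned is a solution. If a close solution exists, Theorem~\ref{thm:close} finds a solution. If a spread solution exists, Lemma~\ref{lem:guess} gives a guess for which $(p_1,p_3)$ is good. This pair lies in $A\times B_A$ or in $A\times C_A$ for the class $A$ of $p_1$, so a solution is found for every outcome of the sample. The expected time is
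\[
O\Bigl(n^{7/4}\log n+\lambda^2n^{3/2}\log^2n+\frac{n^2}{\lambda}\log^4n\Bigr)=O(n^{11/6}\log^4n),
\]
since $\lambda=\lceil n^{1/6}\rceil$.
\qed
\end{proof}

Because the centers come from a finite set, the optimization problem needs only a binary search.

\begin{theorem}\label{thm:main}
Given sets $S$ and $Q$ of $n$ points in total in the plane, we can find three smallest congruent disks that are centered at points of $Q$ and cover $S$ in $O(n^{11/6}\log^5n)$ expected time. In particular, this bound holds for the planar discrete three-center problem.
\end{theorem}
\begin{proof}
We have $r^*=0$ exactly when $|S|\le3$ and $S\subseteq Q$, which we check directly. Otherwise, $r^*$ is one of the $O(n^2)$ distances between points of $S\cup Q$. Katz and Sharir~\cite{KS97} showed that the distance of any given rank among $n$ points in the plane can be found in $O(n^{4/3}\log^2n)$ time. A binary search over the ranks therefore finds $r^*$ with $O(\log n)$ selections and $O(\log n)$ applications of Theorem~\ref{thm:decision}. The application with $r=r^*$ gives the centers.
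\qed
\end{proof}

\section{Conclusions}
We have shown that the discrete three-center problem in the Euclidean plane can be solved in $O(n^{11/6}\log^5n)$ expected time. Trying all choices of $k-3$ centers in the decision algorithm extends the bound to $O(n^{k-7/6}\log^5n)$ for every fixed $k\ge3$.

We have no matching lower bound. The exponent $11/6$ comes from balancing the classes of Lemma~\ref{lem:classes} against the remaining pairs, and a cheaper preprocessing in Lemma~\ref{lem:count} would lower it. It would be interesting to know whether the exponent $3/2$ of the rectilinear problem can be reached. Randomization is used only in Lemma~\ref{lem:classes}, so a deterministic construction of the classes would make the whole algorithm deterministic.

\end{document}
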